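# Wigner type transforms and global regularity: a sharp transfer theorem and the classification in dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Wigner type transform, in every dimension and for every weight ω, we determine whether the transform preserves the ω-regularity of differential operators with polynomial coefficients. This extends the transfer theorem of Boiti, Jornet and Oliaro to all transforms that normalize the Weyl algebra. It also corrects that theorem, which fails for Gevrey weights, and gives its exact range of validity. In addition we characterize the ω-regular ordinary and twisted differential operators of arbitrary order. For ordinary differential operators this was an open problem already in the Schwartz space.

## 1. Introduction

As in [BJO], a *weight* is a continuous increasing function $\omega:[0,\infty)\to[0,\infty)$ such that $s\mapsto\omega(e^s)$ is convex and
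$$\omega(2t)=O(\omega(t)),\qquad \log t=O(\omega(t)),\qquad \int_1^\infty \omega(t)t^{-2}\,dt<\infty .$$
We write $\omega(x)=\omega(|x|)$. The space $\mathcal S_\omega(\mathbb R^n)$ consists of those $u\in\mathcal S$ for which all derivatives of $u$ and $\hat u$ are $O(e^{-\lambda\omega})$ for every $\lambda$.

Let $\mathcal A_n$ be the algebra of differential operators with polynomial coefficients. Its generators are $(X_1,\dots,X_{2n})=(x,D)$, where $D=-i\partial$. *Degree* means total degree in these generators. An operator $B\in\mathcal A_n$ is *ω-regular* if
$$u\in\mathcal S'_\omega,\quad Bu\in\mathcal S_\omega\quad\Longrightarrow\quad u\in\mathcal S_\omega .$$
For $\omega(t)=\log(1+t)$ we have $\mathcal S_\omega=\mathcal S$. This is Shubin's notion, and we then say *regular*.

### Previous results

**Transfer of regularity.** On $\mathbb R^{2d}$, for a real polynomial $P$, put
$$\operatorname{Wig}w(x,y)=\int e^{-it\cdot y}w(x+\tfrac t2,x-\tfrac t2)\,dt,\qquad Q_P=e^{-iP(D)}\operatorname{Wig},\qquad \tilde B=Q_PBQ_P^{-1}.$$
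The main theorem of [BJO] (Theorem 4.15, and Theorem 3.9 for $\mathcal S$) asserts that
$$B\text{ is ω-regular}\iff q(D)\tilde B\text{ is ω-regular},\qquad\text{for all }B\in\mathcal A_{2d}.\tag{E}$$
It is stated for $d=1$, every weight, every real $P$, and every polynomial $q$ without real zeros. The operator $q(D)\tilde B$ is written $\widetilde{AB}$ there. Mele and Oliaro [MO] treat higher dimensions and anisotropic weights. Arias Junior and Wahlberg [AW] showed that multiplication by $e^{\pm ix^m}$ can be discontinuous on Gelfand–Shilov spaces. Such a discontinuity does not by itself decide (E).

**Characterizations of regularity.** Nicola and Rodino [NR] characterized the regular operators in $\mathcal A_1$ under a separation hypothesis on the roots of the Weyl symbol. Buzano and Oliaro [BO] removed this hypothesis in degree two and characterized the regular twisted operators of second order. They state the case of higher order as an open problem; see also the introduction of [MO].

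### New results

We call $T$ a *Wigner type transform*, or simply a *transform*, if it is a topological automorphism of $\mathcal S(\mathbb R^n)$ with $T\mathcal A_nT^{-1}=\mathcal A_n$. Its degree is
$$\deg T=\max_j\deg(T^{-1}X_jT)\ge1 .$$
Examples are $Q_P$ and all finite products of metaplectic operators and multiplications by $e^{iP(x)}$. We do not assume that $T$ is such a product, or that it is unitary.

**Theorem A.** *Let $T$ be a transform on $\mathbb R^n$ and let ω be a weight. The following are equivalent.*

(a) *$TBT^{-1}$ is ω-regular for every ω-regular $B\in\mathcal A_n$.*

(b) *For every $B\in\mathcal A_n$, $B$ is ω-regular if and only if $TBT^{-1}$ is.*

(c) *Either $\deg T=1$, or*
$$\begin{cases}\omega(t^2)=O(\omega(t))&\text{if }n\ge2,\\ \omega(t)=O(t^\varepsilon)\text{ for every }\varepsilon>0&\text{if }n=1.\end{cases}$$

For a complex polynomial $q$ consider the following condition.

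> **(Z)** For every $\lambda>0$ there is $C$ such that $\lambda\omega(t)\le t\,|\operatorname{Im}\zeta|+C(1+\omega(\zeta))$ for all $t\ge0$ and all complex zeros $\zeta$ of $q$.

**Theorem B.** *Let $d\ge1$. Then (E) holds if and only if both of the following hold:*

(i) *$\deg P\le2$ or $\omega(t^2)=O(\omega(t))$;*

(ii) *$q$ satisfies (Z).*

*If $\omega(t^2)=O(\omega(t))$, then (Z) says that $q$ has no real zeros. If $\omega(t)=t^\theta$ with $0<\theta<1$, then (Z) says that $|\operatorname{Im}\zeta|\ge c(1+|\zeta|)^{\theta-1}$ on the zeros of $q$, for some $c>0$.*

Thus the statement of [BJO] is true for $\mathcal S$ and for the weights $\log^p(1+t)$, $p\geq 1$. For every weight $t^\theta$ it fails whenever $\deg P\ge3$. It also fails for these weights when $q=1+\xi^2\eta^2$, which vanishes at $(R,i/R)$. The gap is in [BJO, Proposition 4.14], whose proof assumes that a single polynomial bounds all derivatives of $(qe^{-iP})^{\pm1}$.

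Now let $B\in\mathcal A_1$ have degree $m\ge1$. Conjugation by a metaplectic operator does not affect ω-regularity (Proposition 3.2). After a rotation of phase space and multiplication by a constant we may therefore assume that
$$B=\partial^m-\sum_{l<m}a_l(x)\partial^l,\qquad \deg a_l\le m-l.\tag{1.1}$$
Let $\phi_1^\pm(t),\dots,\phi_m^\pm(t)$ be the determining factors of $B$ as $x=\pm t\to\pm\infty$. These are the exponents in the formal solutions of $Bw=0$, and they are obtained from the coefficients by a finite algebraic procedure. Their properties are recalled in Section 5.

**Theorem C.** *The operator (1.1) is ω-regular if and only if each of the $2m$ functions $r=\operatorname{Re}\phi_j^\pm$ satisfies*
$$\lim_{t\to\infty}\frac{r(t)}{\omega(t)}=-\infty\qquad\text{or}\qquad\limsup_{t\to\infty}\frac{r(t)}{\omega(t)}=+\infty.\tag{1.2}$$
*In particular, $B$ is regular if and only if none of these functions vanishes identically.*

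A *twisted operator* with source $B(x,D)\in\mathcal A_1$ is an operator $B(Z_1,Z_2)$ on $\mathbb R^n$, $n\ge2$, where $Z_1,Z_2$ are real linear combinations of the $X_j$ with $[Z_1,Z_2]=i$. This class contains the twisted Laplacian and all twisted operators of [BO].

**Corollary D.** *A twisted operator of any order is ω-regular if and only if its source $B$ is ω-regular and $Bw=0$ has no nonzero solution in $\mathcal S(\mathbb R)$.*

Our use of determining factors is modelled on Kannai's treatment of local hypoellipticity [K]. The symplectic normalization (1.1) is used in [NR, BO].

## 2. Preliminaries

Constants $C,c>0$ may change from line to line. We write $\|\cdot\|$ for the $L^2$ norm and $\langle x\rangle=(1+|x|^2)^{1/2}$.

Every weight satisfies $\omega(t)=o(t)$ and $\omega(s+t)\le C(1+\omega(s)+\omega(t))$. After a bounded change we may assume that $\omega=0$ on $[0,1]$. Put
$$M_k^\lambda=\sup_{t\ge1}t^ke^{-\lambda\omega(t)}\in[1,\infty].$$
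In the notation of [BJO] this is $e^{\lambda\varphi^*(k/\lambda)}$. We use the following standard facts; see [BJO, Section 4], in particular Lemma 4.7 and its proof:
$$t^k\le M_k^\lambda e^{\lambda\omega(t)},\qquad M_j^\lambda M_k^\lambda\le M_{j+k}^\lambda,\qquad k!\le C_\lambda M_k^\lambda,\tag{2.1}$$
$$e^{\omega(t)}\le t\,\sup_k\,(t^k/M_k^1)\qquad(t\ge1).\tag{2.2}$$
Given $\lambda$, $h\ge1$ and $l$, we have $t^le^{\lambda\omega(ht)}\le Ce^{\mu\omega(t)}$ for large $\mu$. Hence
$$h^kM_{k+l}^\mu\le CM_k^\lambda\qquad\text{for all }k.\tag{2.3}$$

**Pointwise seminorms.** With the convention $1/\infty=0$, set
$$[u]_\lambda(x)=\sup_\alpha|\partial^\alpha u(x)|/M_{|\alpha|}^\lambda .$$
By [BJO, Theorem 4.8(5) and Lemma 4.7], the seminorms $\sup_xe^{\lambda\omega(x)}[u]_\lambda(x)$ define $\mathcal S_\omega$ and its topology. By (2.1) and (2.3), for given $\lambda,\beta$ and large $\mu$ we have pointwise
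$$[uv]_\lambda\le C[u]_\mu[v]_\mu,\qquad[\partial^\beta u]_\lambda\le C[u]_\mu.\tag{2.4}$$
The space $\mathcal D_\omega$ of compactly supported elements of $\mathcal S_\omega$ is dense [BJO, Proposition 4.9]. It is stable under multiplication by entire functions.

**Hermite seminorms.** Let $\Lambda=(\sum X_j^2)^{1/2}$. The Hermite functions satisfy $\Lambda h_\alpha=(2|\alpha|+n)^{1/2}h_\alpha$. Let $\Pi_t$ be the spectral projection onto $\{\Lambda\le t\}$. The space $\mathcal S_\omega$ and its topology are also defined by the norms
$$\|u\|_\lambda=\|e^{\lambda\omega(\Lambda)}u\|,\qquad\lambda>0 .$$
If $\log t=o(\omega(t))$, this is the Hermite basis theorem of [BJOS]. Otherwise convexity gives $\omega\asymp\log t$, and it is the classical description of $\mathcal S$.

If $W$ is a product of at most $l$ generators, expansion in creation and annihilation operators gives
$$\|Wu\|\le C^l\|(\Lambda^2+2l)^{l/2}u\|.\tag{2.5}$$

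For each real linear symplectic map $\chi$ there is a *metaplectic operator* $U$. It is a unitary transform of degree one, and if $B$ has Weyl symbol $b$ then $U^{-1}BU$ has Weyl symbol $b\circ\chi$ [H, Section 18.5].

Finally, we write $g_a(x)=e^{-|x-a|^2/2}$.

## 3. Theorem A in dimension at least two

Let $T$ be a transform of degree $m$ and put $Y_j=T^{-1}X_jT$. By continuity there is an even integer $s\ge0$ with $\|T^{\pm1}u\|\le C\|\Lambda^su\|$. Consequently, for $u\in\mathcal S$,
$$\|\Lambda^{2k}Tu\|\le C\Big\|\Lambda^s\Big(\sum_jY_j^2\Big)^ku\Big\|,\tag{3.1}$$
$$\|Y_j^ku\|\le C\|\Lambda^sX_j^kTu\|\le C_k\|\Lambda^{k+s}Tu\|.\tag{3.2}$$

### 3.1. Sufficiency

In this subsection $n\ge1$ is arbitrary.

**Lemma 3.1.** *The adjoint $T^*$ restricts to a transform. If $\deg T=1$, then $T^{-1}$, $T^*$ and $(T^*)^{-1}$ also have degree one.*

*Proof.* The adjoint acts on $\mathcal S'$. It satisfies $\|\Lambda^{-s}T^*u\|\le C\|u\|$ and
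$$BT^*=T^*(TB^*T^{-1})^*\qquad(B\in\mathcal A_n).$$
Taking $B=\Lambda^{2k}$ for all $k$ shows that $T^*$ is continuous on $\mathcal S$. The same argument applies to $(T^{-1})^*$. The displayed identity then shows that $T^*$ normalizes $\mathcal A_n$.

If $\deg T=1$, then $B\mapsto T^{-1}BT$ is an injective linear map of the finite-dimensional space of operators of degree at most one into itself. It is therefore bijective there, and the last assertion follows. ∎

**Proposition 3.2.** *If $\deg T=1$ or $\omega(t^2)=O(\omega(t))$, then $T$ induces automorphisms of $\mathcal S_\omega$ and $\mathcal S'_\omega$, and (b) holds.*

*Proof.* The condition $\omega(t^2)=O(\omega(t))$ forces ω to grow at most like a power of $\log t$. So in both cases
$$\omega(t^m)=O(\omega(t)),\qquad\omega(t)=o(t^{2/m}).\tag{3.3}$$
Let $h$ be a Hermite function, with $\Lambda h=\rho h$. By (3.1) and (2.5),
$$\|(1-\Pi_t)Th\|\le t^{-2k}\|\Lambda^{2k}Th\|\le t^{-2k}C^{k+1}(\rho^2+k)^{mk+s/2}.$$
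Fix $\varepsilon>0$ with $C(2\varepsilon)^m\le e^{-1}$. If $\rho^2\le\varepsilon t^{2/m}$, take $k=\lfloor\varepsilon t^{2/m}\rfloor$. This gives
$$\|(1-\Pi_t)Th\|\le Ce^{-ct^{2/m}}\qquad(t\ge C_1\rho^m),$$
with constants independent of $h$. Also $\|Th\|\le C\rho^s$. Splitting the spectrum of $\Lambda$ into unit intervals and using (3.3), we obtain
$$\|Th\|_\lambda\le C\rho^se^{\lambda\omega(C_1\rho^m+1)}+C\sum_{j\ge1}e^{\lambda\omega(j+1)-cj^{2/m}}\le C_\lambda e^{\mu\omega(\rho)}$$
for some $\mu=\mu(\lambda)$. Summation over Hermite expansions shows that $T$ is continuous on $\mathcal S_\omega$.

By Lemma 3.1, the same holds for $T^{-1}$, $T^*$ and $(T^*)^{-1}$. By duality $T$ extends to an automorphism of $\mathcal S'_\omega$. This extension preserves $\mathcal S_\omega$ in both directions and intertwines $B$ with $TBT^{-1}$. Hence (b) holds. ∎

### 3.2. Necessity

Since (b) implies (a), it remains to prove the following for $n\ge2$.

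**Proposition 3.3.** *If $n\ge2$, $m=\deg T\ge2$ and (a) holds, then $\omega(t^2)=O(\omega(t))$.*

We shall find one direction of phase space that $T$ stretches from size $R$ to size at most $R^{m-1}$, and another that it stretches to size $R^m$. The resolvent of a rotation carries mass from the first direction to the second.

*Proof.* Let $p_j$ be the homogeneous part of degree $m$ of the symbol of $Y_j$. Let
$$V=\{z\in\mathbb R^{2n}\setminus\{0\}:\ p_j(z)=0\text{ for all }j\}.$$
Some $p_j$ is nonzero, so $V\ne\mathbb R^{2n}\setminus\{0\}$.

**Step 1: $V$ is not empty.** Suppose that it is empty. Then $\sum_j(Y_j^k)^*Y_j^k$ has principal symbol $\sum_j|p_j|^{2k}$ and is globally elliptic of order $2mk$. The elliptic estimate in Shubin's calculus [S, Section 25] and (3.2) give
$$\|\Lambda^{mk}u\|\le C_k\Big(\|u\|+\sum_j\|Y_j^ku\|\Big)\le C_k\|\Lambda^{k+s}Tu\|.$$
For large $R$ the rank of $\Pi_R$ exceeds that of $\Pi_{R/2}$. Hence there is a nonzero $u\in\mathcal S$ with $\Pi_RTu=Tu$ and $\Pi_{R/2}u=0$. For $k>2s$ we get
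$$(R/2)^{mk-s}\|\Lambda^su\|\le\|\Lambda^{mk}u\|\le C_kR^{k+s}\|Tu\|\le C_kR^{k+s}\|\Lambda^su\|.$$
Since $m\ge2$, this is impossible for large $R$.

**Step 2: normalization.** Choose $a\in V$ and a nonzero $b\notin V$. Since $2n>2$, there is a nonzero $z$ symplectically orthogonal to both. Put $(z_0,z_1)=(z,b)$ if $z\in V$, and $(z_0,z_1)=(a,z)$ otherwise. Then $z_0\in V$, $z_1\notin V$, and the two vectors are symplectically orthogonal. They are linearly independent because the $p_j$ are homogeneous.

Hence a linear symplectic map sends $(e_1,0)$ to $z_0$ and $(e_2,0)$ to $z_1$. Replace $T$ by $TU$, where $U$ is the corresponding metaplectic operator. By Proposition 3.2 this preserves (a). We may thus assume that
$$p_j(e_1,0)=0\ \text{ for all }j,\qquad p_{j_0}(e_2,0)\ne0\ \text{ for some }j_0.\tag{3.4}$$

**Step 3: the test operator.** Let $L=x_1\partial_2-x_2\partial_1$ and $B=1+L$. The operator $L$ preserves each eigenspace of $\Lambda$ and is skew-adjoint there. So $B^{-1}$ is a contraction on each eigenspace. It follows that $B$ is invertible on $\mathcal S$ and is ω-regular.

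The operator $K=TB^{-1}T^{-1}$ is continuous on $\mathcal S$. By (a) it maps $\mathcal S_\omega$ into itself. By the closed graph theorem it is continuous on $\mathcal S_\omega$.

For $R\ge1$ put $a(\theta)=R(e_1\cos\theta+e_2\sin\theta)$. Since $Lg_{a(\theta)}=-\partial_\theta g_{a(\theta)}$, we have
$$v_R:=B^{-1}g_{Re_1}=\int_0^\infty e^{-\theta}g_{a(\theta)}\,d\theta .$$
Passing to arclength on the circle shows that
$$0\le v_R\le C/R\ \text{ on }\mathbb R^n,\qquad v_R\ge c/R\ \text{ on }\{|x-Re_2|\le1\}.\tag{3.5}$$
Put $f_R=Tg_{Re_1}$ and $u_R=Kf_R=Tv_R$. Both have norm $O(R^s)$, since $\|\Lambda^sv_R\|\le\|\Lambda^sg_{Re_1}\|\le CR^s$.

**Step 4: moment estimates.** For a unit vector $e$, substituting $x+Re$ for $x$ turns $Y_j$ into $R^mp_j(e,0)$ plus an operator of degree at most $m$ with coefficients $O(R^{m-1})$. Taking $e=e_1$ and using (3.1) and (3.4), we get
$$\|\Lambda^{2k}f_R\|\le C_kR^{s+2k(m-1)}.\tag{3.6}$$
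Taking $e=e_2$, we get
$$(Y_{j_0}^*)^kg_{Re_2}=\Big(\overline{p_{j_0}(e_2,0)}^{\,k}R^{mk}+\pi_{k,R}(x-Re_2)\Big)g_{Re_2},$$
where $\pi_{k,R}$ is a polynomial of degree at most $mk$ with coefficients $O_k(R^{mk-1})$. By (3.5), $|\langle Y_{j_0}^kv_R,g_{Re_2}\rangle|\ge c_kR^{mk-1}$ for large $R$. Now (3.2) yields
$$\|\Lambda^{k+s}u_R\|\ge c_kR^{mk-1}.\tag{3.7}$$

**Step 5: comparison of two scales.** Put $t_1=R^{m-2/3}$, $t_2=R^{m-1/3}$ and $w_R=K\Pi_{t_1}f_R$. By (3.6), for $2k\ge l$,
$$\|\Lambda^l(1-\Pi_{t_1})f_R\|\le C_k\,t_1^l\,R^{s-2k/3}.$$
Since $K$ is continuous on $\mathcal S$, every Schwartz seminorm of $w_R-u_R$ is $O(R^{-N})$ for every $N$. In particular $\|w_R\|\le CR^s$, and $w_R$ satisfies (3.7) for large $R$.

Fix $k$ so large that $mk-1>(m-\frac13)(k+s)+s$. Then
$$\|\Lambda^{k+s}\Pi_{t_2}w_R\|\le Ct_2^{k+s}R^s=o(R^{mk-1}).$$
Hence $\|\Lambda^{k+s}(1-\Pi_{t_2})w_R\|\ge1$ for all large $R$.

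Choose $\lambda$ with $t^{k+s}e^{\omega(t)}\le Ce^{\lambda\omega(t)}$. The continuity of $K$ on $\mathcal S_\omega$ gives a $\mu$ such that
$$e^{\omega(t_2)}\le C\|w_R\|_\lambda\le C\|\Pi_{t_1}f_R\|_\mu\le CR^se^{\mu\omega(t_1)}.$$
Since $\log R=O(\omega(t_1))$, it follows that $\omega(t^\kappa)=O(\omega(t))$ with $\kappa=(3m-1)/(3m-2)>1$. Iteration gives $\omega(t^2)=O(\omega(t))$. ∎

## 4. Division by polynomials and Theorem B

**Proposition 4.1.** *Let $q$ be a polynomial on $\mathbb R^n$. Each of the operators $q(x)$ and $q(D)$ is ω-regular if and only if (Z) holds.*

*Proof.* By the Fourier transform it suffices to treat $q(x)$. If $q$ has a real zero $a$, then $q\delta_a=0$, so $q$ is not ω-regular. Condition (Z) also fails, since ω is unbounded. So assume that $q$ has no real zeros. By the Tarski–Seidenberg theorem [H, Appendix A.2],
$$|q(x)|\ge c\langle x\rangle^{-N}\qquad(x\in\mathbb R^n).\tag{4.1}$$

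*Suppose that (Z) holds.* For real $x$, let $\delta$ be the minimum of $1$ and the distance from $x$ to the complex zeros of $q$. Factoring $q$ on complex lines through $x$ gives $|q(z)|\ge2^{-\deg q}|q(x)|$ for $|z-x|\le\delta/2$. For $k=|\alpha|$, Cauchy's inequalities and (2.1) give
$$|\partial^\alpha(1/q)(x)|\le C\langle x\rangle^N(2\sqrt n)^k(k/\delta)^k\le C\langle x\rangle^N(2\sqrt n)^kM_k^\mu e^{\mu\omega(k/\delta)}.$$
Moreover,
$$\mu\omega(k/\delta)\le k+C_\mu(1+\omega(x)).$$
If $\delta<1$, this follows from (Z) at a nearest zero. If $\delta=1$, it follows from $\omega(t)=o(t)$.

By (2.3) we conclude that $[1/q]_\lambda(x)\le C_\lambda e^{C_\lambda\omega(x)}$ for every $\lambda$. By (2.4), $1/q$ is a continuous multiplier of $\mathcal S_\omega$, and hence of $\mathcal S_\omega'$. Thus $q$ is ω-regular.

*Suppose that $q$ is ω-regular.* For $f\in\mathcal S_\omega$ we have $f/q\in\mathcal S$ by (4.1), and hence $f/q\in\mathcal S_\omega$. By the closed graph theorem, division by $q$ is continuous on $\mathcal S_\omega$.

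Zeros with $|\operatorname{Im}\zeta|>1$ satisfy the inequality in (Z) because $\omega(t)=o(t)$. So let $\zeta=a+i\delta v$ be a zero, with $a,v$ real, $|v|=1$ and $0<\delta\le1$. Write
$$q(a+\tau v)=(\tau-i\delta)q_1(\tau).$$
The coefficients of $q_1$ are $O(\langle a\rangle^{\deg q})$.

Every seminorm of $g_a$ in $\mathcal S_\omega$ is at most $Ce^{C\omega(a)}$, with $C$ depending only on the seminorm. The same is then true of $g_a/q$. Using the pointwise seminorms, (2.3) and $\omega(\tau)\le C(1+\omega(a)+\omega(a+\tau v))$, we obtain bounds of the same form in $\mathcal S_\omega(\mathbb R)$ for
$$\psi(\tau)=q_1(\tau)\,(g_a/q)(a+\tau v)=\frac{e^{-\tau^2/2}}{\tau-i\delta}.$$
In particular, for each $\lambda$ there is $C$, independent of $\zeta$, with $|\hat\psi(-t)|\le Ce^{C\omega(a)-\lambda\omega(t)}$.

On the other hand, $(\tau-i\delta)^{-1}=i\int_0^\infty e^{-i\tau y-\delta y}\,dy$. For $t\ge0$ this gives
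$$|\hat\psi(-t)|=\sqrt{2\pi}\int_0^\infty e^{-\delta y-(t-y)^2/2}\,dy\ge ce^{-\delta t},$$
as one sees by integrating over $[t,t+1]$. Comparing the two bounds gives (Z). ∎

**Proof of Theorem B.** The transform $\operatorname{Wig}$ has degree one, and
$$e^{iP(D)}x_je^{-iP(D)}=x_j+(\partial_jP)(D).$$
Hence $\deg Q_P=1$ exactly when $\deg P\le2$.

Taking $B=1$ in (E) shows that $q(D)$ must be ω-regular, which is (ii). When (ii) holds, $q(D)\tilde Bu\in\mathcal S_\omega$ is equivalent to $\tilde Bu\in\mathcal S_\omega$. Then (E) is statement (b) of Theorem A for $T=Q_P$ and $n=2d\ge2$. By Section 3, this is equivalent to (i).

It remains to evaluate (Z). Suppose that $\omega(t^2)=O(\omega(t))$ and that $q$ has no real zeros. For a complex zero $\zeta$, (4.1) and the mean value theorem give
$$\delta:=\min(1,|\operatorname{Im}\zeta|)\ge c\langle\zeta\rangle^{-N'}.$$
If $t\le\delta^{-2}$, then $\omega(t)\le C(1+\omega(\zeta))$. If $t\ge\delta^{-2}$, then $t\delta\ge\sqrt t\ge\lambda\omega(t)-C_\lambda$. Thus (Z) holds.

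The assertion for $\omega(t)=t^\theta$ follows from $\sup_t(\lambda t^\theta-\delta t)=c_{\lambda,\theta}\,\delta^{-\theta/(1-\theta)}$. ∎

## 5. Ordinary and twisted operators

Let $B$ be as in (1.1), and write $Ju=(u,u',\dots,u^{(m-1)})^{\mathsf T}$. All solutions of $Bw=0$ are entire. We use the Hukuhara–Turrittin theorem in the following form; see [W, §19] and [PS, Chapters 3 and 7].

> There are functions $\phi_1,\dots,\phi_m$, the determining factors at $+\infty$, such that each $\phi_j$ is a polynomial without constant term in $t^{1/\nu_j}$, for an integer $1\le\nu_j\le m$. There is a basis $w_1,\dots,w_m$ of solutions such that, for large real $t$,
> $$(Jw_1(t),\dots,Jw_m(t))=G(t)\operatorname{diag}(e^{\phi_j(t)}),\qquad |G(t)|+|G(t)^{-1}|=O(t^N).\tag{5.1}$$

The factors $\phi_j^-$ are defined in the same way after the reflection $x\mapsto-x$. In particular, each $r_j=\operatorname{Re}\phi_j$ is either identically zero, or eventually monotone with
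$$r_j(t)\sim c_jt^{\rho_j},\qquad c_j\ne0,\quad\rho_j\ge1/m.\tag{5.2}$$

Two lemmas connect these asymptotics with $\mathcal S_\omega$ and $\mathcal S'_\omega$.

**Lemma 5.1.** *For every $\lambda$ there are $\mu$ and $C$ such that, for every smooth $u$ and every real $x$,*
$$[u]_\lambda(x)\le Ce^{\mu\omega(x)}\big(|Ju(x)|+[Bu]_\mu(x)\big).$$

*Proof.* Put $f=Bu$ and fix $x$ and $k$. For $j+m\le k$, differentiating the equation $j$ times gives
$$|u^{(j+m)}|\le|f^{(j)}|+C\sum_{l<m}\ \sum_{i\le\min(j,m-l)}(1+|x|+k)^{m-l}\,|u^{(l+j-i)}|.$$
Put $\tau=C_0(1+|x|+k)$ and $b_j=\tau^{-j}|u^{(j)}(x)|$. If $C_0$ is large, depending only on $B$, then
$$b_{j+m}\le\tau^{-j}|f^{(j)}(x)|+\max_{i<j+m}b_i .$$
By induction,
$$|u^{(k)}(x)|\le\tau^k|Ju(x)|+\sum_{j\le k}\tau^{k-j}|f^{(j)}(x)|.$$
For $i\le k$, the inequality $(k+1)^i\le e^{k+1}i!$ and (2.1) give $\tau^i\le C_\mu C_1^kM_i^\mu e^{\mu\omega(x)}$, with $C_1$ independent of $\mu$. Using (2.1) again,
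$$|u^{(k)}(x)|\le C_\mu(k+1)C_1^kM_k^\mu e^{\mu\omega(x)}\big(|Ju(x)|+[f]_\mu(x)\big).$$
The lemma now follows from (2.3). ∎

**Lemma 5.2.** *Suppose that $Bw=0$ and $\log|Jw(t)|\sim ct^\rho$ as $t\to+\infty$, with $c,\rho>0$. If $w$ agrees on a right half-line with an element of $\mathcal S'_\omega$, then $t^\rho=O(\omega(t))$.*

*Proof.* Choose a nonzero $\eta\in\mathcal D_\omega$ with $\eta\ge0$ and support in $[-1,1]$. Each $w^{(l)}$, $l<m$, agrees on the half-line with an element of $\mathcal S'_\omega$. Test that element against $\eta(\cdot-t)\overline{w^{(l)}}$ and sum over $l$. By (2.4) and Lemma 5.1, for large $t$,
$$\int\eta(x-t)|Jw(x)|^2\,dx\le Ce^{C\omega(t)}\sup_{|x-t|\le1}|Jw(x)|.$$
Taking logarithms gives $(2c+o(1))t^\rho\le C\omega(t)+(c+o(1))t^\rho$. ∎

**Proof of Theorem C.** Call a function *rapid* if it is $O(e^{-\lambda\omega})$ for every $\lambda$. By (5.1), a nonzero solution $w=\sum\gamma_jw_j$ satisfies
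$$\log|Jw(t)|=\max_{\gamma_j\ne0}r_j(t)+O(\log t).\tag{5.3}$$

*Necessity.* Suppose that $r_j$ violates (1.2), say at $+\infty$. Then $r_j\le C\omega$ eventually, and $r_j/\omega$ does not tend to $-\infty$. Choose $\vartheta$ with $\vartheta'\in\mathcal D_\omega$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$.

By (5.3), $u=\vartheta w_j$ is $O(e^{C\omega})$, so $u\in\mathcal S_\omega'$. Also $Bu=[B,\vartheta]w_j\in\mathcal D_\omega$. This identity holds in $\mathcal S_\omega'$ because $\mathcal D_\omega$ is dense. However, (5.3) shows that $Ju$ is not rapid. So $u\notin\mathcal S_\omega$, and $B$ is not ω-regular.

*Sufficiency.* Assume (1.2), and let $u\in\mathcal S'_\omega$ with $Bu=f\in\mathcal S_\omega$. Put $F=(0,\dots,0,f)^{\mathsf T}$ and $W=(Jw_1,\dots,Jw_m)$. Both $W$ and $W^{-1}$ are entire, and $(W^{-1}Ju)'=W^{-1}F$ as functionals on $\mathcal D_\omega$. An ultradistribution with zero derivative is constant. So, on $\mathcal D_\omega$, $u$ is given by a smooth classical solution, which we also denote by $u$.

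We first construct a particular solution that is rapid at $+\infty$. Choose $t_0$ so large that (5.1) holds and all $r_j$ are monotone on $[t_0,\infty)$. The substitution $Ju_0=Gz$ turns $Bu_0=f$ into
$$z_j'=\phi_j'z_j+\psi_j,\qquad \psi=G^{-1}F,$$
where $\psi$ is rapid.

If $c_j>0$ in (5.2), take
$$z_j(t)=-\int_t^\infty e^{\phi_j(t)-\phi_j(y)}\psi_j(y)\,dy.$$
Then $|z_j(t)|\le\int_t^\infty|\psi_j|$, which is rapid.

If $c_j<0$, then $r_j/\omega\to-\infty$ by (1.2). Take
$$z_j(t)=\int_{t_0}^te^{\phi_j(t)-\phi_j(y)}\psi_j(y)\,dy.$$
Splitting the integral at $t/2$ gives, for $t\ge2t_0$,
$$|z_j(t)|\le Ce^{r_j(t)-r_j(t/2)}+\int_{t/2}^\infty|\psi_j|.$$
This is rapid, since $r_j(t)-r_j(t/2)\sim(1-2^{-\rho_j})r_j(t)$. Thus $Ju_0$ is rapid.

On $(t_0,\infty)$ we have $u-u_0=w=\sum\gamma_jw_j$. The extension of $u_0$ by zero is bounded, so $w$ agrees there with an element of $\mathcal S_\omega'$. Suppose that $\gamma_j\ne0$ for some $j$ with $c_j>0$. Then (5.3) and Lemma 5.2 give $r_j=O(\omega)$, contrary to (1.2). Hence only indices with $c_j<0$ occur, and $Jw$ is rapid.

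So $Ju$ is rapid at $+\infty$, and likewise at $-\infty$. By Lemma 5.1, the function $u$ belongs to $\mathcal S_\omega$. It represents the original functional because $\mathcal D_\omega$ is dense.

The last assertion of the theorem follows from (5.2). ∎

**Corollary 5.3.** *Let $B\in\mathcal A_1$ have degree $m\ge1$. If $B$ is ω-regular, then it is regular. The converse holds if $\omega(t)=o(t^{1/m})$. For $m\ge2$ and any other weight, the converse fails for $D^m-x-i$.*

*Proof.* The first two assertions follow from Theorem C and (5.2).

For $T=e^{-iD^{m+1}/(m+1)}$ we have $D^m-x-i=-T(x+i)T^{-1}$. This operator is regular by Propositions 3.2 and 4.1. The generalized Airy equation $D^mw=zw$ has a formal solution with exponent $i\frac m{m+1}z^{1+1/m}$. Substituting $z=t+i$ gives the determining factor
$$i\tfrac m{m+1}t^{1+1/m}-t^{1/m}.$$
For this factor, (1.2) says that $\omega(t)=o(t^{1/m})$. ∎

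**Proof of Corollary D.** A twisted operator is metaplectically conjugate to $B\otimes I$ on $\mathbb R\times\mathbb R^{n-1}$, so it suffices to treat $B\otimes I$. Necessity follows by considering $u\otimes h_0$ and $w\otimes\delta_0$, as in [BJO, Proposition 5.2].

Conversely, let $B$ be ω-regular and injective on $\mathcal S$. The space $\{u\in L^2:Bu\in\mathcal S_\omega\}$, with the seminorms $\|u\|+\|Bu\|_\mu$, is a Fréchet space that equals $\mathcal S_\omega$ as a set. By the open mapping theorem, for every $\lambda$ there is $\mu$ with
$$\|u\|_\lambda\le C(\|u\|+\|Bu\|_\mu).\tag{5.4}$$

We claim that $\|u\|\le C\|Bu\|_\mu$ for some $\mu$. Otherwise there are $u_j\in\mathcal S_\omega$ with $\|u_j\|=1$ and $Bu_j\to0$ in $\mathcal S_\omega$. By (5.4) they are bounded in $\mathcal S_\omega$, so a subsequence converges in $L^2$. The limit is a nonzero solution of $Bu=0$. It lies in $\mathcal S_\omega$ by ω-regularity, which contradicts injectivity.

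Thus for every $\lambda$ there is $\mu$ with $\|u\|_\lambda\le C\|Bu\|_\mu$.

Now let $u\in\mathcal S'_\omega(\mathbb R^n)$ and $(B\otimes I)u=f\in\mathcal S_\omega(\mathbb R^n)$. Expand in the last $n-1$ variables:
$$u=\sum_\beta u_\beta\otimes h_\beta,\qquad f=\sum_\beta f_\beta\otimes h_\beta .$$
Then $Bu_\beta=f_\beta$, so $u_\beta\in\mathcal S_\omega(\mathbb R)$. For all $\lambda$ and $\nu$,
$$\|u_\beta\|_\lambda\le C\|f_\beta\|_\mu\le C_{\lambda,\nu}\,e^{-\nu\omega(\sqrt{|\beta|})}.$$
Hence $u\in\mathcal S_\omega(\mathbb R^n)$. ∎

**Example 5.4.** On $\mathbb R^2$ take $B=x+i$, $q=1$ and $P=\xi^3/3-\xi\eta/2$. Then $B$ is ω-regular for every weight, and $\tilde B=x+i-D_x^2$. By Corollaries 5.3 and D, $\tilde B$ is not ω-regular for $\omega(t)=t^\theta$, $\frac12\le\theta<1$. This is an explicit counterexample to (E).

**Example 5.5.** The criterion of [NR] is that $|x\operatorname{Im}\xi_j(x)|\to\infty$ for all roots $\xi_j$ of the Weyl symbol. It does not remain valid without the separation hypothesis. Let $z$ be non-real with $z^3=-\frac12$. As in Corollary 5.3, $D^2-x-z$ is regular, and hence so is its cube. By the Weyl product formula, the cube has Weyl symbol $(\xi^2-x-z)^3-\frac12$. This symbol vanishes on the whole real parabola $\xi^2=x$.

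## 6. Theorem A in dimension one

**(c) implies (b).** If $\deg T=1$, apply Proposition 3.2. If $\omega(t)=O(t^\varepsilon)$ for all $\varepsilon>0$, then ω-regularity and regularity coincide on $\mathcal A_1$ by Corollary 5.3, the case of constant operators being trivial. Every transform preserves regularity in both directions, by Proposition 3.2 for the weight $\log(1+t)$.

**(a) implies (c).** Assume (a) and $m=\deg T\ge2$. Let $\Sigma$ be the set of transforms satisfying (a). It is closed under composition, and it contains $T$ and all metaplectic operators.

*Step 1: there are $T_1\in\Sigma$ for which $T_1^{-1}xT_1$ has arbitrarily large degree.*

Suppose that $T_1\in\Sigma$ and that $T_1^{-1}xT_1$ has degree $N$ and principal symbol $h$. Let $p=(p_1,p_2)$ consist of the parts of degree $m$ of the symbols of $Y_1,Y_2$. Let $U$ be the metaplectic operator of $\chi\in SL_2(\mathbb R)$. The part of degree $Nm$ of the symbol of $(T_1UT)^{-1}x(T_1UT)$ is $h(\chi p(z))$.

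Fix $z$ with $p(z)\ne0$. The group $SL_2(\mathbb C)$ is transitive on $\mathbb C^2\setminus\{0\}$, and $SL_2(\mathbb R)$ is Zariski dense in it. So $h(\chi p(z))\ne0$ for some real $\chi$. The degree can therefore be multiplied by $m$ repeatedly, starting from $T_1=I$.

*Step 2: if $T_1\in\Sigma$ and $Y=T_1^{-1}xT_1$ has degree $N$, then $\omega(t)=O(t^{1/N})$.*

After composing $T_1$ with a metaplectic rotation, we may assume that the coefficient $\gamma$ of $\partial^N$ in $Y$ is nonzero. Put
$$v(x)=\frac{e^{-x^2/2}}{x+i},\qquad B_0=(\partial+x)(x+i).$$
Both factors of $B_0$ are ω-regular, by Theorem C and Proposition 4.1. So $B_0$ is ω-regular, and $B_0v=0$. The ω-regular operator $T_1B_0T_1^{-1}$ therefore annihilates $u=T_1v$, and $u\in\mathcal S_\omega$.

Apply the first inequality of (3.2) to $T_1$, and then use (2.5) and (2.1). This gives
$$\|Y^kv\|\le C^{k+1}\big(\|\Lambda^{k+s}u\|+k!\,\|u\|\big)\le C^{k+1}M_k^1.\tag{6.1}$$
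On the other hand, Leibniz's rule gives
$$Y^kv=\frac{\pi_k(x)\,e^{-x^2/2}}{(x+i)^{Nk+1}},\qquad\deg\pi_k\le2Nk,\qquad|\pi_k(-i)|=|\gamma|^k(Nk)!,$$
for a polynomial $\pi_k$. Expansion in Legendre polynomials shows that $|\pi(-i)|\le C^{l+1}\|\pi\|_{L^2(-1,1)}$ for every polynomial $\pi$ of degree at most $l$. Together with (6.1), this gives
$$(Nk)!\le C^{k+1}M_k^1\qquad\text{for all }k.$$
By (2.2), for $t\ge1$,
$$e^{\omega(t)}\le Ct\,\sup_k\frac{(Ct)^k}{(Nk)!}\le Ct\,e^{(Ct)^{1/N}}.$$
Thus $\omega(t)=O(t^{1/N})$.

By Step 1, $N$ can be taken arbitrarily large, so (c) holds. Since (b) implies (a), the proof of Theorem A is complete. ∎

## References

Statements quoted from [BJO], [BO], [MO] and [NR] refer to the arXiv versions.

[AW] A. Arias Junior, P. Wahlberg, *Polynomially oscillatory multipliers on Gelfand–Shilov spaces*, arXiv:2412.13642.

[BJO] C. Boiti, D. Jornet, A. Oliaro, *Regularity of partial differential operators in ultradifferentiable spaces and Wigner type transforms*, J. Math. Anal. Appl. 446 (2017), 920–944; arXiv:1607.04095.

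[BJOS] C. Boiti, D. Jornet, A. Oliaro, G. Schindl, *Nuclear global spaces of ultradifferentiable functions in the matrix weighted setting*, Banach J. Math. Anal. 15 (2021); arXiv:2004.08422.

[BO] E. Buzano, A. Oliaro, *Global regularity of second order twisted differential operators*, J. Differential Equations 268 (2020); arXiv:1907.07538.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators*, vols. II and III, Springer, 1983 and 1985.

[K] Y. Kannai, *Hypoelliptic ordinary differential operators*, Israel J. Math. 13 (1972), 106–134.

[MO] C. Mele, A. Oliaro, *Regularity of global solutions of partial differential equations in non isotropic ultradifferentiable spaces via time-frequency methods*, J. Differential Equations 286 (2021), 821–855; arXiv:2011.11982.

[NR] F. Nicola, L. Rodino, *Global regularity for ordinary differential operators with polynomial coefficients*, J. Differential Equations 255 (2013), 2871–2890; arXiv:1106.6203.

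[PS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.

[S] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.

[W] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations*, Interscience, 1965.
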